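# Critical End Point Behaviour in a Three-Dimensional Lattice Mixture: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetrical nearest-neighbour binary mixture on $\mathbb Z^d$, $d\ge3$, when unlike particles attract almost as strongly as like ones. Without any scaling hypothesis, we prove that the liquid demixes continuously along a $\lambda$-line that ends at a critical end point on the liquid-gas boundary. At that point the phase boundary has infinite curvature in the ordering field, and the coexistence diameter is not differentiable. In zero field, the temperature derivative of the diameter and the curvature of the phase boundary bound one another up to constants. The divergence predicted by Wilding is therefore equivalent to that predicted by Fisher and Upton, with the same exponent and sign.

## I. Introduction

A binary liquid cooled under its own vapour may reach its consolute point while the vapour remains noncritical. This state is a critical end point: the $\lambda$-line of demixing transitions terminates on the first order liquid-gas boundary $\mu_\sigma(T,h)$. Here $h$ is the field conjugate to the concentration difference.

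Fisher, Upton and Barbosa [1] argued that the critical liquid makes this boundary singular. With $t=T-T_e$, they predicted

$$\mu_\sigma-\mu_{\rm reg}\approx-X_\pm|t|^{2-\alpha}-Y_\pm|t|^\beta|h|-\tfrac12Z_\pm|t|^{-\gamma}h^2 .\tag{1.1}$$

Wilding [2] deduced that the diameter $\rho_d=(\rho_l+\rho_g)/2$ is singular too. In a symmetrical mixture $d\rho_d/dT$ should diverge like $d^2\mu_\sigma/dT^2$, and he found rounded peaks in both quantities by simulation. Kim, Fisher and Barbosa [3] extended the scaling theory to the isothermal binodals. The theory has been checked in spherical models [4] and derived by field-theoretic renormalisation by Diehl and Smock [5].

The scaling arguments assume that the end point exists, that the two lines meet transversally, and that droplets of one phase in the other are harmless. We know of no published proof of these statements for a nearest-neighbour mixture in three dimensions. Continuity of the transition is known for the Ising ferromagnet [6] and for part of the Blume-Capel transition line [7], but those results do not cover the strong attraction that condenses the gas. Kozitsky's Lee-Yang theorem for the mixture [8] also does not reach liquid-gas coexistence in that regime.

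Here we prove these statements, and show that both the phase boundary and the diameter are singular. Section II gives the results. Section III represents the liquid as a monotonic random-cluster model and as a weakly perturbed Ising model. Section IV shows that the latter has no latent heat. Section V derives differential inequalities and completes the proofs, and Section VI says what remains open.

## II. The liquid-gas coexistence surface

### A. The end point

Each site of $\mathbb Z^d$, $d\ge3$, is vacant ($s_x=0$) or holds a particle of one of two species ($s_x=\pm1$). With $n_x=s_x^2$, the Boltzmann weight is that of Blume, Emery and Griffiths [9]:

$$\exp\Big[\sum_{\langle xy\rangle}(Js_xs_y+Kn_xn_y)+\sum_x(\mu n_x+hs_x)\Big],\qquad J=\frac1T,\quad K=\frac\kappa T .\tag{2.1}$$

The ratio of unlike to like attraction is $(\kappa-1)/(\kappa+1)$. Throughout, $\kappa$ exceeds a constant $\kappa_0(d)$, $|h|\le1$ and $J_0\le J\le J_1$, where

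$$J_0=\frac1{4d},\qquad J_1=2a_0,\qquad a_0=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{2\sum_i(1-\cos k_i)} .$$

Positive constants $c,C$ depend only on $d$, while $c_\kappa,C_\kappa$ may also depend on $\kappa$. We write $\eta$ for a bound of the form $Ce^{-c\kappa}$. All may change from line to line.

For $h>0$, let $m(T,h)$ be the mean of $s_x$ in the liquid at $\mu=\mu_\sigma(T,0)$. Put $m^*=m(T,0+)$ and $\chi=\lim_{h\downarrow0}m/h$.

**Theorem 1.** *There is a Lipschitz surface $\mu_\sigma(T,h)$, even in $h$, across which the density jumps from $\rho_g\le\eta$ to $\rho_l\ge1-\eta$. Every derivative of the gas pressure is bounded up to this surface. There is a unique $T_e$, interior to the temperature range, such that*

$$\frac{c_\kappa}t\le\chi<\infty\ \ (t>0),\qquad m(T_e,h)\ge c_\kappa h^{1/2},\qquad m^*\ge c_\kappa|t|\ \ (t<0).\tag{2.2}$$

*The transition is continuous: $m(T,h)\to0$ as $(t,h)\to0$, $\rho_d(T,0)$ is continuous, and $\mu_\sigma(T,0)$ is continuously differentiable. A Lipschitz line of continuous demixing transitions in the liquid meets the surface transversally at $T_e$.*

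### B. The coexistence chemical potential

**Theorem 2.** *For all $T$ and $h$ in the range,*

$$\tfrac12\int_0^{|h|}m(T,h')\,dh'\le\mu_\sigma(T,0)-\mu_\sigma(T,h)\le2\int_0^{|h|}m(T,h')\,dh' .\tag{2.3}$$

By (2.2), both field-dependent terms of (1.1) are thus present, and their exponents, if they exist, satisfy $\beta\le1$ and $\gamma\ge1$. At $T_e$ the difference in (2.3) is $o(|h|)$ but at least $c_\kappa|h|^{3/2}$. The boundary therefore has a tangent there, but infinite curvature.

### C. The coexistence diameter

Write $\delta\rho_d(T,h)=\rho_d(T,h)-\rho_d(T,0)$.

**Theorem 3.** *(a) At $h=0$, as measures on the whole temperature range,*

$$0\le c_\kappa\Big(C_\kappa-\frac{d^2\mu_\sigma}{dT^2}\Big)\le C_\kappa-\frac{d\rho_d}{dT}\le c_\kappa^{-1}\Big(C_\kappa-\frac{d^2\mu_\sigma}{dT^2}\Big).\tag{2.4}$$

*(b) For each $T>T_e$ one has $\delta\rho_d=O(h^2)$. The coefficient is unbounded near the end point: there is $t_0>0$ such that*

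$$\liminf_{h\to0}\frac1{h^2}\int_T^{T_e+t_0}\delta\rho_d(T',h)\,dT'\ge\frac{c_\kappa}t-C_\kappa\qquad(0<t<t_0).\tag{2.5}$$

*(c) For $-t_0\le t\le0$,*

$$\limsup_{h\to0}\ \delta\rho_d(T,h)/|h|\ge c_\kappa .\tag{2.6}$$

The diameter is even in $h$. Hence (2.6) shows that it is not differentiable at the end point itself, although the order parameter vanishes there.

## III. Two representations of the liquid

We take $h\ge0$, let $K\in[\kappa J_0,\kappa J_1]$ vary independently of $J$, and put $\nu=\mu+dK$. For a finite set $U$, define $Z^l_U$ and $Z_U^g$ as

$$\sum_s\exp\Big[J\sum_{\langle xy\rangle\subset U}s_xs_y-\frac K2\sum_{\langle xy\rangle}|n_x-n_y|+\sum_{x\in U}(\nu n_x+hs_x)\Big],\tag{3.1}$$

with $n\equiv1$ and $n\equiv0$, respectively, outside $U$. We write $\partial U$ for the set of bonds leaving $U$. The pressure $p(J,K,\nu,h)$ is convex.

### A. Random clusters

Following [10], open the bond $b=\langle xy\rangle$ ($\omega_b=1$) with probability $q=1-e^{-2J}$ if $s_xs_y=1$. Join $x$ to a ghost vertex ($g_x=1$) with probability $1-e^{-2h}$ if $s_x=1$. Let

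$$N=\sum n_x,\qquad N_2=\sum_{\langle xy\rangle} n_xn_y,\qquad \Omega=\sum\omega_b,$$

and let $M$ count the sites connected to the ghost. The variables $(n,\omega,g)$ range over the sublattice $\omega_{xy}\le n_xn_y$, $g_x\le n_x$, with weight

$$e^{-\frac K2\sum|n_x-n_y|-JN_2+(\nu-h+\ln2)N}\,(e^{2J}-1)^\Omega\,(e^{2h}-1)^{\sum g_x}\,2^{k}.\tag{3.2}$$

Here $k$ counts clusters, including isolated vacant sites.

Since $K\ge J$, this weight satisfies the FKG lattice condition. Increasing functions are thus positively correlated, also after fixing any set of variables, and conditional measures increase with the values fixed. If $F$ is increasing and an event $H$ depends only on certain of the binary variables $y_i$, then

$$|{\rm Cov}(F,1_H)|\le\sum_i{\rm Cov}(F,y_i),\tag{3.3}$$

because both $\sum y_i\pm1_H$ are increasing.

The conditional mean of $s_x$ is the indicator that $x$ is connected to the ghost. It follows that $\langle s_x;s_y\rangle\ge0$, and that increasing functions of $(n,\omega)$ have means increasing in $\nu$ and $h$.

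Let $\phi^+$ be the maximal infinite-volume state, obtained from the boundary condition $s\equiv1$. Let $\rho,\rho_2,\omega,m$ be its values per site of $N,N_2,\Omega,\sum s_x$. Each is a decreasing limit of continuous functions that increase in $\nu$ and $h$. Each is therefore upper semicontinuous, and right-continuous in $(\nu,h)$. Where $p$ is differentiable,

$$\partial_\nu p=\rho,\qquad\partial_hp=m,\qquad\partial_Kp=\rho_2-d\rho,\qquad\partial_Jp=2\omega/q-\rho_2 .\tag{3.4}$$

### B. Coexistence

**Lemma 1.** *The density jumps from at most $\eta$ to at least $1-\eta$ at a unique $\nu_\sigma(J,K,h)$. This function and its Lipschitz constant are bounded by $C$, and $0\le-\partial_h\nu_\sigma\le2m$. For every finite $U$,*

$$Z_U^g\le e^{C|\partial U|}Z^l_U\quad(\nu\ge\nu_\sigma),\qquad Z_U^l\le e^{C|\partial U|}Z^g_U\quad(\nu\le\nu_\sigma).\tag{3.5}$$

*Proof.* On an even torus the model is reflection positive in planes of sites. Reflecting a unit cube on which $n$ is not constant costs at least $2^{-d}K$ per site. Compare with the empty or the full configuration, according to the sign of $\nu$. The chessboard estimate [11] then bounds the probability of $j$ prescribed such cubes by $\eta^j$, uniformly in $\nu$. The Peierls argument gives ${\rm Prob}(n_x\ne n_y)\le\eta$ for all $x,y$.

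Thus $\rho(1-\rho)\le\eta$ wherever $\partial_\nu p$ exists. As $\rho$ increases from 0 to 1, it jumps across this gap exactly once. At the jump there are translation-invariant equilibrium states of both kinds. Each satisfies $\max(0,\nu)\le p\le C+\nu\langle n_0\rangle$, so $|\nu_\sigma|\le C$.

These states give subgradients $G_l,G_g$ of $p$. For points $P,P'$ on the surface, convexity gives

$$[G_l(P)-G_g(P')]\cdot(P-P')\ge0 .\tag{3.6}$$

This yields the Lipschitz bound and $-\partial_h\nu_\sigma\le2m$. Also $\partial_h\nu_\sigma\le0$, since $\rho$ increases with $h$.

At $\nu_\sigma$, use the marginal of phase $a\in\{l,g\}$ as a trial state for $Z^a_U$. Its entropy is at least $|U|$ times the entropy density, and the mean energy of a bond is $O(J+K\eta)=O(1)$. Hence $\ln Z_U^a\ge p|U|-C|\partial U|$.

For disjoint sets, the triangle inequality for $|n_x-n_y|$ gives $Z_U^aZ_W^a\le e^{J|\partial U|}Z^a_{U\cup W}$. Place a periodic array of copies of $U$ in a large cube, apply the lower bound to their complement, and let the cube grow. This gives $\ln Z_U^a\le p|U|+C|\partial U|$, so (3.5) holds at $\nu_\sigma$. It extends to other $\nu$ because $Z_U^l/Z_U^g$ increases with $\nu$, by FKG. ∎

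Let $\nu_1=1+\sup|\nu_\sigma|$. We call $\mathcal L=\{\nu_\sigma\le\nu\le\nu_1\}$ the liquid region.

### C. Contours

A contour $\Gamma$ is a connected component of the union of the closed plaquettes separating occupied from vacant sites. It is the boundary of a unique finite set $U_\Gamma$. For disjoint contours these sets are nested or disjoint.

Let $\hat Z^a_\Gamma$ be $Z^a_{U_\Gamma}$ with all sites touching $\Gamma$ held at the occupancy of phase $a$. Up to a factor $e^{O(|\Gamma|)}$, it equals $Z^a$ on the remaining sites. By (3.5), throughout $\mathcal L$,

$$w_\Gamma:=e^{-K|\Gamma|/2}\,\hat Z^g_\Gamma/\hat Z_\Gamma^l\le\eta^{|\Gamma|}.\tag{3.7}$$

Let $\Lambda$ be a cube of volume $V$, and sum $Z^l_\Lambda$ over its outermost contours. No $J$-bond crosses a contour, so each contributes a factor $w_\Gamma\hat Z^l_\Gamma$. Expand $\hat Z_\Gamma^l$ in the same way and iterate, as in Pirogov-Sinai theory [12]. This leaves an Ising spin $\sigma_x=\pm1$ on every site:

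$$Z_\Lambda^l=e^{\nu V}\sum_\sigma e^{J\sum\sigma_x\sigma_y+h\sum\sigma_x}\sum_{\{\Gamma\}\ {\rm disjoint}}\ \prod_\Gamma w_\Gamma\, e^{-J\sum_{xy\in\Gamma}\sigma_x\sigma_y}.$$

The last sum is over the bonds of $\Lambda$ crossing $\Gamma$. At fixed $\sigma$ the contour sum has a convergent cluster expansion [13]. Grouping clusters by the set $X$ of sites they touch gives

$$Z_\Lambda^l=e^{\nu V}\sum_\sigma\exp\Big[J\sum\sigma_x\sigma_y+h\sum\sigma_x+\sum_X\Phi_X(\sigma_X)\Big].\tag{3.8}$$

Here $\Phi$ is an *even interaction*: the sets $X$ are connected, and each $\Phi_X$ is real and invariant under $\sigma\to-\sigma$. It is translation invariant apart from terms touching the boundary. For a constant $L=L(d)$ to be fixed in Section IV, define

$$\|\Phi\|=\sup_x\sum_{X\ni x}L^{|X|}\|\Phi_X\|_\infty .$$

Derivatives of $\ln w_\Gamma$ are bounded by powers of $|\Gamma|$, and $w_\Gamma$ is even in $h$. Hence $\Phi$ and its first two derivatives have norm at most $\eta$ on $\mathcal L$, and

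$$\|\partial_h\Phi\|+\|\partial_\theta\partial_h\Phi\|\le\eta h\qquad(\theta=J,K,\nu).\tag{3.9}$$

Exchanging $l$ and $g$ gives a convergent expansion for the gas that contains no spins. All derivatives of the gas pressure are therefore bounded up to coexistence, and the first two are $O(\eta)$.

## IV. The effective Ising model

The next three lemmas concern the Ising weight in (3.8), for any even interaction with $\|\Phi\|\le\varepsilon$. The constant $L$ is large and $\varepsilon$ is small, both depending only on $d$.

### A. Lee-Yang zeros

Lee-Yang theorems for special many-body interactions, or at low temperature, are known [14]. We need one that allows infinite range. The maximum-principle step below is taken from Ruelle's characterisation of Lee-Yang polynomials [14].

**Lemma 2.** *Let $Z(z)$ be the zero-field partition function with an extra factor $z_x$ whenever $\sigma_x=-1$. Then $Z\ne0$ if all $|z_x|<1$.*

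*Proof.* We induct on the number of bonds of a finite graph, which may be assumed connected. A single site is trivial.

For $A\subset X$, regard $Z$ as a polynomial in $(z_x)_{x\in X}$, and let $Z_{X,A}$ be the coefficient of $\prod_{x\in A}z_x$. For a bond $xy$, put $Z_{++}=Z_{\{x,y\},\emptyset}$ and $Z_{+-}=Z_{\{x,y\},\{y\}}$. Let $\vartheta=(1+e^{-2J_0})/2$, and take $L\ge2/(1-\vartheta)$ and $\varepsilon\le(1-\vartheta)/4$. Consider the property

$$|Z_{+-}|\le\vartheta|Z_{++}|\quad\text{on the closed polydisc, for every oriented bond.}\tag{4.1}$$

It implies $|Z_{\{x\},\emptyset}|\ge(1-\vartheta)|Z_{++}|$. Adding neighbours one at a time gives, for connected $X$,

$$|Z_{X,\emptyset}|\le(1-\vartheta)^{-|X|}|Z_{Y,\emptyset}|\qquad(\emptyset\ne Y\subset X).\tag{4.2}$$

Taking $X$ to be the whole graph shows that $Z_{\{x\},\emptyset}$ and $Z_{++}$ have no zeros on the closed polydisc. When all $|z_y|=1$, spin-flip symmetry gives $|Z_{\{x\},\{x\}}|=|Z_{\{x\},\emptyset}|$. By the maximum principle their ratio is at most 1 inside. So (4.1) implies the lemma.

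The conclusion of the lemma implies in turn that

$$|Z_{X,A}|\le|Z_{X,\emptyset}|.\tag{4.3}$$

Indeed, set $z_x=\zeta$ on $A$ and $z_x=0$ on $X\setminus A$, and take the product of the roots in $\zeta$.

Now suppose that (4.1) holds on a ball $\|\Phi\|\le r\le\varepsilon$. Multiply by $u\in[0,1]$ all $\Phi_X$ with $X\supset\{x,y\}$, and put $R=Z_{+-}/Z_{++}$. At $u=0$ the inductive hypothesis applies to the graph without the bond $xy$. Restoring this bond, (4.3) gives $|R|\le e^{-2J}$. For every $u$, (4.2) and (4.3) give

$$|\partial_uZ_{+\pm}|\le\sum_{X\supset\{x,y\}}2^{|X|}\|\Phi_X\|_\infty|Z_{X,\emptyset}|\le\varepsilon|Z_{++}| .$$

Thus $|\partial_uR|\le2\varepsilon$, and $|R|\le e^{-2J_0}+2\varepsilon<\vartheta$ at $u=1$. By compactness, (4.1) holds on a larger ball. It is a closed condition, and it holds at $\Phi=0$ by the case $u=0$. It therefore holds up to $r=\varepsilon$. ∎

### B. Correlation bounds

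**Lemma 3.** *For $0\le h\le1$ one has $\langle\sigma_x\rangle\ge0$, $\langle\sigma_x;\sigma_y\rangle\ge0$ and $\langle\sigma_x;\sigma_y;\sigma_z\rangle\le0$. If $f,f'$ are even functions on connected sets $X\ni x$, $Y\ni y$, then*

$$|\langle f;\sigma_y\rangle|\le L^{|X|}\|f\|_\infty\langle\sigma_x\rangle\langle\sigma_x;\sigma_y\rangle,\qquad|\langle f;f'\rangle|\le L^{|X|+|Y|}\|f\|_\infty\|f'\|_\infty\langle\sigma_x;\sigma_y\rangle .\tag{4.4}$$

*Proof.* We use the four-replica variables of [15],

$$\begin{aligned}\xi^0&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&\xi^1&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\ \xi^2&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&\xi^3&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).\end{aligned}$$

The overall spin flip and the double transpositions of replicas generate a group of order 8, which changes the signs of an even number of the $\xi^a$. Every monomial in the $\xi$ transforms by a character of this group.

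At one site, $\xi$ is either $\pm2$ times a coordinate vector, or one of the eight sign vectors with product $+1$. The sum of a single-site monomial over these 16 values is thus at least 8 if its character is trivial, and zero otherwise.

*Step 1: expansions.* The bond and field factors have the form $e^{av}$, with $a=J$ or $h$, and $v=\xi_x\cdot\xi_y$ or $2\xi^0_x$. In both cases $v\in\{0,\pm2,\pm4\}$. Truncate the exponential series at a large order $D_0$, and interpolate the remainder by a quartic. This writes $e^{av}$ exactly as a polynomial of degree $D_0=D_0(d)$ whose $j$th coefficient is at least $a^j/(2\,j!)$.

We expand the field factors and absorb them into the monomial being averaged. Call a monomial $F$ on a set $\Lambda'$ admissible if its degree at each site $x$ is at most $8+D_0(1+k_x)$, where $k_x$ counts the neighbours of $x$ outside $\Lambda'$. Its factor $F_X$ on any set $X$ is then bounded by $C^{|X|}$.

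A Mayer expansion writes the replicated $e^{\sum\Phi_X}$ as a sum, over families of disjoint connected polymers $X$, of products of invariant functions $\zeta_X$. For any given $C_1$, the usual tree bound gives

$$\sum_{X\ni x}C_1^{|X|}\|\zeta_X\|_\infty\le\tfrac12\tag{4.5}$$

once $L$ is large and $\varepsilon$ small. Let $W_S(F)$ be the unnormalised average of $F$ on $\Lambda'$, with polymers confined to $S\subset\Lambda'$.

*Step 2: local comparison.* Let $X\subset\Lambda'\setminus S$ be connected, and let $\psi$ be a function on $X$ with the character of $F_X$. Suppose that $W_S\ge0$ for admissible monomials on $\Lambda'\setminus X$. Then

$$|W_S(F_{X^c}\psi)|\le C^{|X|}\|\psi\|_\infty W_S(F).\tag{4.6}$$

To prove this, expand the bonds leaving $X$. Each term is a nonnegative outside factor times an inside sum over $X$, which now contains an extra monomial $G$. If $F_XG$ has nontrivial character, the inside sums vanish on both sides of (4.6).

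Otherwise the inside sum on the left is at most $C^{|X|}\|\psi\|_\infty$ in modulus. On the right, expanding the inside bonds gives nonnegative terms. Work inwards from the leaves of a spanning tree of $X$, choosing on each tree bond a term $\prod_{a\in A}\xi_x^a\xi_y^a$ that makes the character at the outer site trivial. The character at the root is then trivial too. This single choice contributes at least $c^{|X|}$, which proves (4.6).

*Step 3: positivity.* We claim that

$$W_S(F)\ge\tfrac12W_{S\setminus x}(F)\ge0\tag{4.7}$$

for all $\Lambda'$, all $x\in S$ and all admissible $F$. We induct on $|S|$, in the manner of Dobrushin's treatment of polymer gases [13]. Clearly $W_\emptyset(F)\ge0$. By (4.6) and the inductive hypothesis,

$$|W_S(F)-W_{S\setminus x}(F)|\le\sum_{x\in X\subset S}|W_{S\setminus X}(F\zeta_X)|\le\sum_{X\ni x}(2C)^{|X|}\|\zeta_X\|_\infty\,W_{S\setminus x}(F).$$

Now (4.5) gives (4.7).

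*Step 4: conclusion.* Let $\psi$ and a monomial $G$ be supported on a connected set $X$ and have the same character, with $FG$ of degree at most 8 at each site. Then

$$|\langle F\psi\rangle|\le C^{|X|}\|\psi\|_\infty\langle FG\rangle .\tag{4.8}$$

To see this, fix the polymers meeting $X$ and apply (4.6) to their union with $X$. Restore the excluded sites by (4.7), and sum over the polymers by (4.5).

Positivity for $\xi_x^0$, $\xi_x^1\xi_y^1$ and $\xi^1_x\xi_y^2\xi_z^3$ gives the three signs in the lemma. The function $\hat f=f(\sigma^1)+f(\sigma^2)-f(\sigma^3)-f(\sigma^4)$ has the character of $G_x=\xi_x^0\xi_x^1$. Direct calculation gives

$$\langle\hat f\xi_y^1\rangle=2\langle f;\sigma_y\rangle,\qquad\langle G_x\xi_y^1\rangle=\langle\sigma_x\rangle\langle\sigma_x;\sigma_y\rangle,$$

$$\langle\hat f\hat f'\rangle=4\langle f;f'\rangle,\qquad\langle G_xG_y\rangle=\tfrac12\big(\langle\sigma_x\sigma_y\rangle^2-\langle\sigma_x\rangle^2\langle\sigma_y\rangle^2\big)\le\langle\sigma_x;\sigma_y\rangle .$$

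The first bound in (4.4) follows from (4.8). For the second, write $\hat f'$ as a combination of monomials of the same character, of degree at most 4 per site, with total coefficient at most $C^{|Y|}\|f'\|_\infty$. Then apply (4.8) on $X$ and on $Y$. ∎

We now transfer these bounds to the mixture in $\Lambda$. Put $m_x=\langle s_x\rangle$, $\tilde m_x=\langle\sigma_x\rangle$ and $\tilde\chi_x=\sum_y\langle\sigma_x;\sigma_y\rangle$. At fixed $\Phi$, the function $\tilde m_x$ is concave in $h$, so $\tilde\chi_x\le1/h$.

By (3.8), a second derivative of $\ln Z^l_\Lambda$ is the covariance of two first derivatives of the exponent, plus the mean of a second derivative of $\Phi$. Each first derivative is an even interaction of bounded norm, plus $\sum\sigma_x$ in the case of $\partial_h$. From (3.9) and (4.4),

$$\sum_x\tilde\chi_x\le2\partial_h\langle M\rangle+V,\qquad|\partial_\theta\langle M\rangle|\le C\sum_x(\tilde m_x+h)\tilde\chi_x+hV .\tag{4.9}$$

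The derivation of (3.8) also permits differentiation with respect to a coupling at a single site or bond. Only contours enclosing or touching it contribute. This gives $|m_x-\tilde m_x|\le h$. With (4.4), it also shows that any single term in the exponent of (3.1) has covariance $O(1/h)$ with each of the sums there.

In particular, the finite-volume pressures have Hessians of order $1/h$. So $p$ is $C^1$ in the interior of $\mathcal L$, and the gradients converge locally uniformly on $\mathcal L\cap\{h>0\}$. Far from the boundary, $m_x\le m+o(1)$ by monotonicity. As the average of $m_x$ tends to $m$,

$$\sum_x|m_x-m|=o(V).\tag{4.10}$$

### C. Absence of latent heat

For pair ferromagnets the next statement is known by other methods [6,16].

**Lemma 4.** *Let $\Phi,\Psi$ be even and translation invariant, with $\|\Phi\|<\varepsilon$ and $\|\Psi\|<\infty$. Let $\tilde p(u,h)$ be the Ising pressure with perturbation $\Phi+u\Psi$. Then $\tilde p(u,0)$ is differentiable at $u=0$.*

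*Proof.* By convexity the limit

$$\Pi(u,h)=\lim_{r\downarrow0}\,[\tilde p(ru,rh)-\tilde p(0,0)]/r$$

exists, and is convex and homogeneous of degree one. By (4.4), $\partial_u^2\tilde p\le\|\Psi\|^2\partial_h^2\tilde p$. Hence, as measures on $h>0$,

$$0\le\partial_u^2\Pi\le\|\Psi\|^2\,\partial_h^2\Pi .\tag{4.11}$$

Homogeneity gives $h^2\partial_h^2\Pi=u^2\partial_u^2\Pi$. Together these force $\partial_h^2\Pi=0$ for $h>\|\Psi\|\,|u|$.

By Lemma 2, the finite-volume magnetisation at $(ru,rh)$ is analytic with nonnegative real part for ${\rm Re}\,h>0$. It is bounded at $h=1$, so these functions form a normal family. Therefore $\Pi(u,\cdot)$ is analytic on $h>0$. Being affine for large $h$, it is affine for all $h>0$.

By (4.11), $\Pi(\cdot,h)$ is then affine for $h>0$, and by continuity also for $h=0$. The two one-sided derivatives of $\tilde p(u,0)$ thus agree. ∎

At $h=0$, all translation-invariant equilibrium states of the effective model therefore give $\Psi$ the same mean. At interior points of $\mathcal L$, $\partial_\theta p$ is the equilibrium mean of an even interaction that depends continuously on the parameters. Limits of equilibrium states are equilibrium states, so $\partial_\theta p$ has a unique limit at each zero-field point of $\mathcal L$. By (3.4) and right-continuity,

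$$\rho,\ \rho_2,\ \omega,\ \text{restricted to }\mathcal L,\text{ are continuous at every point with }h=0.\tag{4.12}$$

## V. Differential inequalities and proofs of the results

### A. The influence of vacancies

Cooling along the coexistence curve changes $K$ and $\nu$ as well as $J$. We first show that the change in $J$ dominates. Consider the curves

$$K=\kappa J,\qquad\nu=\nu_\sigma(J,\kappa J,0)+\lambda,\qquad0\le\lambda\le1,\tag{5.1}$$

and let $D$ denote $d/dJ$ along them at fixed $h$. In the measure (3.2) on $\Lambda$, with liquid boundary, put $A(F)={\rm Cov}(F,N)$ and $B(F)={\rm Cov}(F,\Omega)$.

**Lemma 5.** *Let $F$ be $N$, $N_2$, $\Omega$ or $M$. Put $V_F=V$, except that $V_M=hV$. Throughout $\mathcal L$,*

$$c_\kappa B(F)\le A(F)\le\eta\,[B(F)+V_F],\tag{5.2}$$

*and along (5.1),*

$$B(F)-V_F\le D\langle F\rangle\le CB(F)+V_F .\tag{5.3}$$

*Proof.* If $x\in b$, then $n_x=0$ implies $\omega_b=0$. Monotonicity gives

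$${\rm Cov}(F,n_x)\ge{\rm Prob}(n_x=0)\,\big(\langle F\rangle-\langle F\mid\omega_b=0\rangle\big)\ge c_\kappa{\rm Cov}(F,\omega_b).\tag{5.4}$$

Summation proves the lower bound in (5.2).

For the upper bound, partition $\{n_x=0\}$ into events $E=E_{\Gamma,x}$ according to the smallest contour with $x\in U_\Gamma$. Let $H$ be the event that the outside sites touching $\Gamma$ are occupied and the bonds crossing $\Gamma$ are closed. Then $E\subset H$.

Given $H$, the inside and outside are independent, the inside has the law defined by $Z^l_{U_\Gamma}$, and $E$ depends only on the inside occupancies. Thus $r={\rm Prob}(E\mid H)\le w_\Gamma$, and

$${\rm Cov}(F,1_E)=r\,{\rm Cov}(F,1_H)+r\,{\rm Prob}(H)\,\big(\langle F\mid E\rangle-\langle F\mid H\rangle\big).$$

Only the inside part of $F$ contributes to the last bracket, which is therefore at most $d|U_\Gamma|$ in modulus. For $F=M$ it is at most $h|U_\Gamma|^2$, since for any occupancies the mean inside magnetisation lies between 0 and $h|U_\Gamma|^2$.

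Apply (3.3) to $H$, and sum over $x$ and $\Gamma$ using (3.7). This gives $A\le\eta(A+B+V_F)$, and (5.2) follows.

Finally, differentiating (3.2) and using (3.3) gives $D\langle F\rangle=(2/q)B+O(\kappa A)$. Since $\kappa\eta$ is small, (5.3) follows. ∎

### B. Differential inequalities

Each inequality below holds for the finite-volume derivatives up to an error that tends to zero boundedly on $h\ge h_0>0$. It may therefore be integrated along Lipschitz paths. When $m_x$ multiplies a local covariance, we replace it by $m$, using (4.10) and the $O(1/h)$ bounds.

First, $\partial_h\langle M\rangle\ge\sum_x{\rm Var}(s_x)\ge cV$. Hence $\partial_hm\ge c$ and $m\ge ch$. Since $\partial_\nu m=\partial_h\rho$, equation (4.9) and Lemma 5 give

$$-h\le Dm\le C_\kappa m\,\partial_hm,\qquad0\le\partial_h\rho\le Cm\,\partial_hm,\tag{5.5}$$

$$c_\kappa(Dm-h)\le\partial_h\rho\le\eta\,(Dm+2h).\tag{5.6}$$

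Next we use Theorem 1.1 of Duminil-Copin, Raoufi and Tassion [17]. For a monotonic measure on binary variables $y_i$, an increasing $f$ with values in $[0,1]$, and any decision tree determining $f$, it states that

$${\rm Var}f\le\sum_i\delta_i\,{\rm Cov}(f,y_i),$$

where $\delta_i$ is the probability that $y_i$ is queried.

Let $f$ indicate that a given site is connected to the ghost. As in Hutchcroft's ghost-field argument [17], query every $g_x$ and then explore the ghost cluster. The bond $xy$ is queried with probability at most $m_x+m_y$. Summing over the given site,

$$\sum_xm_x(1-m_x)\le\sum_x{\rm Cov}(M,g_x)+\sum_{\langle xy\rangle}(m_x+m_y)\,{\rm Cov}(M,\omega_{xy}).$$

By (3.2), the first sum on the right equals $\frac12(1-e^{-2h})[\partial_h\langle M\rangle+A(M)]$. Using (5.4) and $h\le Cm$, we obtain an inequality of Aizenman-Barsky type [18]:

$$m\le h\,\partial_hm+m^2+C_\kappa m\,\partial_h\rho .\tag{5.7}$$

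Our last inequality holds throughout $\mathcal L$:

$$m\,\partial_\nu\rho\le\eta\,(\partial_h\rho+m).\tag{5.8}$$

To prove it, let $Q$ be the event that the bond $xy$ is open and connected to the ghost. Positive association given $\omega_{xy}=1$ yields ${\rm Cov}(N,1_Q)\ge{\rm Prob}(Q)\,{\rm Cov}(N,\omega_{xy})$. With $m_x(n)=\langle s_x\mid n\rangle$,

$${\rm Prob}(Q\mid n)=\tfrac q2\,[n_ym_x(n)+n_xm_y(n)].$$

So ${\rm Prob}(Q)\ge c(m_x+m_y)$ by FKG.

By Griffiths' inequalities, $(1-n_y)m_x(n)+\coth J\,m_y(n)$ is increasing in $n$. Indeed, when $y$ becomes occupied, $m_y$ is at least $\tanh J$ times the previous value of $m_x$. Hence ${\rm Cov}(N,n_ym_x(n))\le{\rm Cov}(N,s_x+\coth J\,s_y)$. Combining these facts,

$$(m_x+m_y)\,{\rm Cov}(N,\omega_{xy})\le C\,{\rm Cov}(N,s_x+s_y).$$

Summing over bonds and using (5.2) with $F=N$ gives (5.8).

### C. The end point: proof of Theorem 1

The statements about the surface and the gas were proved in Section III. Fix $\lambda$ in (5.1). We integrate the inequalities as in [18].

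Equations (5.5) and (5.7), with $\partial_hm\ge c$, give $m\le(h+C_\kappa m^2)\partial_hm$. Thus $h/m-C_\kappa m$ is nonincreasing in $h$. Consequently $\chi$ exists in $(0,\infty]$, and

$$h/m\le\chi^{-1}+C_\kappa m .\tag{5.9}$$

Since $Dm\ge-h$, both $\chi+J$ and $m^*$ are nondecreasing in $J$. Near $J_0$ we have $\chi<\infty$, because Griffiths' inequality bounds $m$ by its value in the undiluted Ising model.

To treat $J_1$, note that (2.1) is a nearest-neighbour ferromagnet for the vector $(\sqrt J\,s_x,\sqrt K\,n_x)$. The infrared bound [11] therefore applies. At interior points of $\mathcal L$ the magnetisation per site on the torus concentrates at $m$. Every limit of torus states then satisfies, for each cube $\Delta$,

$$|\Delta|^{-2}\sum_{x,y\in\Delta}\langle s_xs_y\rangle\le m^2+a_\Delta/J .\tag{5.10}$$

Here $a_\Delta=a_0$ for a single site, and $a_\Delta\to0$ for large cubes because $d\ge3$. The single-site case, with right-continuity, shows that $m^*>0$ near $J_1$.

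Suppose now that $\chi(J)<\infty$, and put $m_0=m(J,h)$. By (5.5), $m$ cannot increase along the segment $(J+u,\,h-2C_\kappa m_0u)$. Letting $h\to0$ shows that $\chi(J+u)<\infty$ whenever $2C_\kappa u\,\chi(J)<1$. Hence $\chi$ is finite exactly on an interval $[J_0,J_c)$, where

$$\chi\ge c_\kappa/(J_c-J).$$

For $J\ge J_c$, (5.9) gives $m\ge c_\kappa h^{1/2}$.

Divide (5.7) by $m$:

$$1\le h\,\partial_h\ln m+m+C_\kappa\partial_h\rho .\tag{5.11}$$

Take the average $|\ln a|^{-1}\int_a^1(\cdots)\,dh/h$ and let $a\to0$. For $J\ge J_c$ the first term on the right contributes at most $\frac12$, uniformly in $J$. Inserting (5.6) and integrating over $[J_c,J]$ before taking the limit gives $m^*(J)\ge c_\kappa(J-J_c)$. With $T_e=1/J_c$ at $\lambda=0$, this proves (2.2).

We next show that $m^*(J_c)=0$. Since $m^*=0$ for $J<J_c$, there are interior points of $\mathcal L$ tending to the critical point along which $m\to0$. Let $\phi$ be a limit of their torus laws of $(n,\omega)$. It is dominated by the critical $\phi^+$. By (4.12) the two measures have the same site and bond densities, so $\phi=\phi^+$.

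The bond marginal of $\phi^+$ has finite energy, and hence at most one infinite cluster [19]. Also $m^*=\phi^+(0\leftrightarrow\infty)$. By FKG, $\phi^+(x\leftrightarrow y)\ge(m^*)^2$ for all $x,y$. Since $\langle s_xs_y\rangle$ is at least the connection probability, (5.10) gives $(m^*)^2\le a_\Delta/J_c$ for every $\Delta$. Thus $m^*(J_c)=0$, and upper semicontinuity gives $m\to0$ from all directions.

By (5.6), $0\le\partial_\nu m\le\eta(Dm+2h)$. It follows that $|J_c(\lambda)-J_c(\lambda')|\le\eta|\lambda-\lambda'|$. This is the $\lambda$-line, and the bound shows that it is transversal to the coexistence curve $\lambda=0$.

Finally, (4.12) makes $\rho_d(T,0)$ continuous. Together with (3.6), applied in both orders, it gives the Clausius-Clapeyron relation

$$-\frac{d\mu_\sigma}{dJ}=\frac{[\,2\omega/q+(\kappa-1)\rho_2\,]_l-[\,2\omega/q+(\kappa-1)\rho_2\,]_g}{\rho_l-\rho_g},\tag{5.12}$$

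whose right side is continuous. ∎

### D. The singularities: proofs of Theorems 2 and 3

Fix $T$, and write $\nu_h$ for $\nu_\sigma$ at field $h$. The upper bound in (2.3) follows from Lemma 1 and $m(\nu_h,h)\le m(\nu_0,h)$. For the lower bound, use $0\le\partial_\nu p\le1$ and the gas expansion:

$$p(\nu_0,h)-(\nu_0-\nu_h)\le p(\nu_h,h)\le p(\nu_h,0)+\eta h^2\le p(\nu_0,0)+\eta h^2 .$$

Thus $\nu_0-\nu_h\ge\int_0^hm\,dh'-\eta h^2$. The last term is absorbed because $m\ge ch$. This proves Theorem 2. ∎

For Theorem 3(a), write $f\sim f'$ if, for some $C_\kappa$, both $f+C_\kappa J$ and $f'+C_\kappa J$ increase with $J$ and their increments agree up to bounded factors. This is an equivalence relation. It is preserved by adding a Lipschitz function, or by multiplying by a smooth positive one.

Apply Lemma 5 to $N$, $N_2$ and $\Omega$, noting that $B(N)=A(\Omega)$ and $B(N_2)\le2dB(N)$. Integrate over an interval of length $\Delta J$ at $\lambda=0$, and let $V\to\infty$ and then $h\downarrow0$. For the coexisting liquid this gives

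$$\rho_l\sim\omega,\qquad|\Delta\rho_l|+|\Delta\rho_2|\le\eta\,(\Delta\omega+2\Delta J).$$

The gas quantities are Lipschitz, so $\rho_d\sim\omega$.

The right side of (5.12) has derivative between $c$ and $C$ with respect to the liquid value of $\omega$. Its derivatives with respect to $\rho_l$ and $\rho_2$ are $O(\kappa)$. Since $\kappa\eta$ is small, $-d\mu_\sigma/dJ\sim\omega$. Therefore $d\mu_\sigma/dT=-J^2d\mu_\sigma/dJ\sim\rho_d$, which is (2.4).

For parts (b) and (c), put $Y(h)=\rho(\nu_0,h)-\rho(\nu_0,0)$. By (5.5), $0\le Y\le Cm^2$. We must allow for the shift of the coexistence surface with $h$.

Join $(\nu_0,h/2)$ to $(\nu_h,h)$ by the path $(\nu_{2h'-h},h')$, $h/2\le h'\le h$. It lies in $\mathcal L$. By Lemma 1 and monotonicity in $h$, its slope is at most $4m$ in modulus, with $m$ evaluated on the path. So (5.8) gives $d\rho/dh'\ge-m$ along it. By Theorem 2, the coexisting gas density changes by $O(h\,m(T,h))$. Hence

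$$\tfrac12Y(h/2)-Ch\,m(T,h)\le\delta\rho_d(T,h)\le\tfrac12Y(h)+Ch\,m(T,h).\tag{5.13}$$

For $T>T_e$ this gives $\delta\rho_d=O(h^2)$.

Let $J_*=1/(T_e+t_0)$. Integrating the lower bound in (5.6),

$$\liminf_{h\downarrow0}h^{-2}\int_{J_*}^JY(h/2)\,dJ'\ge c_\kappa\,[\chi(J)-\chi(J_*)-C].$$

Since $Dm\ge-h$, the error term in (5.13) contributes at most $Ct_0[\chi(J)+1]$ to the same limit. For small $t_0$ it is absorbed, and (2.5) follows from (2.2).

For $T\le T_e$, take the logarithmic average of (5.11) once more. Integration by parts gives

$$\int_a^1Y'\,\frac{dh}h\le Y(1)+\int_a^1\frac Yh\,\frac{dh}h,$$

and so $\limsup_{h\downarrow0}Y/h\ge c_\kappa(\frac12-m^*)$. Because $m^*\to0$ at $T_e$, (5.13) yields (2.6) for small $t_0$. ∎

## VI. Discussion

We have shown that the simplest three-dimensional model of a symmetrical mixture has a critical end point, at which the spectator phase boundary and the coexistence diameter are both singular. Droplets of every size are included, and no free energy is continued into a metastable region. In the scaling treatment [2], the amplitude of the diameter singularity is proportional to a field-mixing coefficient that could in principle vanish. Equation (2.4) excludes this in the present model. Its sign agrees with the peaks in $-d\rho_d/dT$ and $-d^2\mu_\sigma/dT^2$ reported for the Lennard-Jones mixture.

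We have not determined the critical exponents. In particular, we have not proved that $\alpha>0$. Equation (2.4) shows that the two temperature derivatives diverge together or not at all, while the singularities established unconditionally are those involving $h$. Nor should our bounds be sharp: scaling predicts $\delta\rho_d(T_e,h)\sim|h|^{(1-\alpha)/\beta\delta}$, with an exponent near 0.57 in three dimensions, whereas (2.6) shows only that the exponent is at most 1. The proof also requires a lattice, large $\kappa$ and exact symmetry between the species, so it leaves continuum and asymmetrical mixtures open.
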